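\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\Cone}{\mathcal C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Isometries of the ball of maximal dimension]{The reflection matrix and holomorphic isometries of the ball of maximal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reflection matrix of a sphere map is adapted to maps from the unit ball into an irreducible bounded symmetric domain of rank at least two. It is used to prove that, unless the domain is a Lie ball, a holomorphic isometry defined on a ball of the largest possible dimension is equivalent to the one which Mok constructed from a cone of minimal rational curves. This answers a question of Mok and completes the classification of these isometries.
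\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with maps from the unit ball $\B^n\subset\C^n$ into an irreducible bounded symmetric domain $\Omega$ of rank $r\geq2$, given in its Harish-Chandra realization in a complex vector space $V$. Let $h(x,y)$ be the generic norm of $\Omega$. For the domain of $k\times l$-matrices of operator norm less than one, $h(x,y)=\det(I-xy^*)$. A holomorphic map $F:\B^n\to\Omega$ is an \textit{isometry with constant $\lambda>0$} if
\begin{align*}
\partial\bar\partial\log h(F(z),F(z))=\lambda\,\partial\bar\partial\log(1-\|z\|^2),
\end{align*}
that is, if it preserves the Bergman metrics up to a factor. When no constant is mentioned, $\lambda=1$ is meant. Two maps are \textit{equivalent} if they differ by automorphisms of $\B^n$ and $\Omega$.

The central example is due to Mok \cite{Mok16}. Let $\Cone\subset V$ be the cone of elements of rank at most one and set $n(\Omega)=\dim\Cone$:
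\begin{center}
\begin{tabular}{c|cccccc}
type of $\Omega$ & $\mathrm I_{k,l}$ & $\mathrm{II}_k$ & $\mathrm{III}_k$ & $\mathrm{IV}_k$ & $\mathrm V$ & $\mathrm{VI}$\\ \hline
$n(\Omega)$ & $k+l-1$ & $2k-3$ & $k$ & $k-1$ & $11$ & $17$
\end{tabular}
\end{center}
Mok proved that an isometry $\B^n\to\Omega$ can only exist for $n\leq n(\Omega)$, and that for each smooth boundary point $x$ the set $\Omega\cap(x+\Cone)$ is the image of an isometry of $\B^{n(\Omega)}$. For type I this isometry is equivalent to
\begin{align*}
(t,u,v)\mapsto\begin{pmatrix}t&{}^tv\\ u&\dfrac{u\,{}^tv}{t-1}\end{pmatrix},\qquad (t,u,v)\in\B^{k+l-1}\subset\C\times\C^{k-1}\times\C^{l-1}.
\end{align*}
The corresponding map for general $\Omega$ is denoted by $F_\Omega$, see Definition \ref{def:Mok} below. Explicit formulas of this kind are found in \cite{UWZ}.

Mok asked whether there are other isometries of $\B^{n(\Omega)}$, see the survey \cite{Mok18}. For the \textit{Lie balls}, which are the domains of type IV and include $\mathrm I_{2,2}$, $\mathrm{II}_4$ and $\mathrm{III}_2$, the classification was carried out by Chan--Mok \cite{CM}, Upmeier--Wang--Zhang \cite{UWZ} and Xiao--Yuan \cite{XY}. There an irrational isometry occurs as well. For certain other domains of low rank, uniqueness is reported in \cite{Mok18} as joint work of Mok and Yang. The author is not aware of an earlier result for arbitrary rank.

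The approach taken here comes from the theory of sphere maps. For a polynomial sphere map $H$ of degree $d$, the \textit{reflection matrix} $V_H$ of D'Angelo \cite{DAngelo} has holomorphic entries and satisfies $X\cdot\bar H=V_HX\cdot\bar H^d_n$ on the sphere, where $H^d_n$ is the homogeneous sphere map. Reiter \cite{Reiter} observed that, since $V_H$ does not involve the conjugate variables, this identity converts nondegeneracy conditions into rank conditions on $V_H$ at a single point.

For a map into $\Omega$ there is an identity of the same shape. The matrix is $R_F(z)={}^tdF(z)$, and the homogeneous sphere map is replaced by the cone $\Cone^*\subset V^*$ of covectors of rank at most one. (For type III this cone is the image of $H^2_n$.) The identity says that $R_F(z)$ sends an element of $\Cone^*$ to $\bar w$, for general $w$ in the Segre variety of $z$. Keeping $z$ fixed and moving $w$ gives the first result.

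\begin{theorem}\label{thm:rank}
Let $F:\B^n\to\Omega$ be an isometry with constant $\lambda$.
\begin{itemize}
\item[(a)] One has $n\leq n(\Omega)$, and equality is only possible for $\lambda=1$.
\item[(b)] If $\lambda=1$, then for all but finitely many $z\in\B^n$ the restriction of $R_F(z)$ to $\Cone^*$ is generically of rank $n$.
\end{itemize}
\end{theorem}

Part (b) is a condition on the tangent spaces of the image at interior points. It leads to the answer to Mok's question.

\begin{theorem}\label{thm:main}
Let $\Omega$ be an irreducible bounded symmetric domain of rank at least two which is not a Lie ball. Then every isometry $F:\B^{n(\Omega)}\to\Omega$, with any constant, is equivalent to $F_\Omega$.
\end{theorem}

Two steps of the proof are the dimension count in the Gauss equation (Lemma \ref{lem:Gauss}) and the recovery of the cone from its tangent spaces (Proposition \ref{prop:recover}). As far as the author recalls, both ideas appear in the work of Mok and Yang, and they are not claimed as new. Proofs are included. What is added is the rank condition and, with its help, the determination of the tangent spaces for all domains in Section \ref{sec:tangent}.

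\section{Preliminaries}

This section fixes the notation and collects the properties of $\Omega$ and of isometries which are used later.

\subsection{Bounded symmetric domains}

Only automorphisms in the identity component of $\operatorname{Aut}(\Omega)$ are used. Let $K$ be the group of linear ones, which is connected, and let $K^{\C}\subset GL(V)$ be its complexification. The following facts are standard, see \cite{Loos} and \cite{FK}.

\begin{itemize}
\item[(B1)] Each $x\in V$ can be written as $\sum_{i=1}^r s_ie_i$, with singular values $s_1\geq\dots\geq s_r\geq0$ and a frame $(e_1,\dots,e_r)$ of minimal tripotents. The group $K$ is transitive on ordered frames and preserves the Hermitian product with $\|x\|^2=\sum s_i^2$. One has $\Omega=\{s_1<1\}$, and $s_1$ is the maximum of $|\ip xe|$ over all minimal tripotents $e$.

\item[(B2)] One has $h(x,x)=\prod(1-s_i^2)$ and
\begin{align*}
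h(x,y)=1-\ip xy+\sum_{j=2}^r(-1)^j\ip{q_j(x)}{q_j(y)},
\end{align*}
where $q_j$ is a homogeneous polynomial map of degree $j$ with values in a Hermitian vector space. Write $q=q_2$.

\item[(B3)] The cone $\Cone=\{q=0\}$ consists of the multiples of minimal tripotents. It spans $V$, and $\Cone\setminus\{0\}$ is a single $K^{\C}$-orbit.

\item[(B4)] A minimal tripotent $e$ gives an orthogonal Peirce decomposition $V=\C e\oplus V_1\oplus V_0$, where $V_j=V_j(e)$, and $T_e\Cone=\C e\oplus V_1$. Elements of $V$ are written as $te+\xi+m=(t,\xi,m)$. The maps $(t,\xi,m)\mapsto(t,\mu\xi,\mu^2m)$, $|\mu|=1$, belong to $K$. The identity component $K_e$ of the stabilizer of $e$ in $K$ preserves the decomposition and acts irreducibly on $V_0$. The singular values of $e+m$ are $1$ and those of $m$.

\item[(B5)] Let $a,b$ be the characteristic multiplicities of $\Omega$. Then $\dim V_1=a(r-1)+b$, and $\dim(V_1(e)\cap V_1(e'))=a$ for each minimal tripotent $e'\in V_0(e)$. The Lie balls are the domains with $r=2$ and $b=0$.

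\item[(B6)] If $x$ has $s_1=s_2=1$ and $e$ is a minimal tripotent with $\ip xe=1$, then the minimal tripotents $e'$ with $\ip x{e'}=1$ span the Peirce $2$-space of a tripotent of rank at least two. This space contains a nonzero vector of $V_1(e)$.

\item[(B7)] The differential of an automorphism of $\Omega$ at any point lies in $K^{\C}$.
\end{itemize}

Set $\Cone^*=\{\ip\cdot y:y\in\Cone\}\subset V^*$. This cone is invariant under $K^{\C}$, and its tangent space at $\ip\cdot e$ is the annihilator of $V_0(e)$. A quadratic map and its symmetric bilinear form are denoted by the same letter, so that $q(x)=q(x,x)$.

\begin{lemma}\label{lem:cone}
Fix a minimal tripotent $e$. There is a $K_e$-equivariant quadratic map $\varphi:V_1\to V_0$, whose values span $V_0$, such that $(1,\xi,\varphi(\xi))\in\Cone$ for all $\xi\in V_1$. Moreover:
\begin{itemize}
\item[(a)] For a linear isometric embedding $\iota$ of $V_0$ one has
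\begin{align*}
q(te+\xi+m)=\iota\bigl(tm-\varphi(\xi)\bigr)+2q(\xi,m)+q(m),
\end{align*}
and the three summands take values in mutually orthogonal subspaces.
\item[(b)] For $c\in V_1$ the map $g_c(t,\xi,m)=\bigl(t,\xi+tc,m+2\varphi(c,\xi)+t\varphi(c)\bigr)$ belongs to $K^{\C}$.
\item[(c)] If $0\neq\xi\in\Cone\cap V_1$, $m\in V_0$ and $q(\xi,m)=0$, then $m\in\varphi(\xi,V_1)$.
\item[(d)] If $\Omega$ is not a Lie ball, $m\in V_0$ and $q(V_1,m)=0$, then $m=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Near $e$ the set $\Cone\cap\{t=1\}$ is a graph $m=\varphi(\xi)$. The circle action in (B4) shows that $\varphi$ is homogeneous of degree two. Its values span $V_0$, because $\Cone$ is irreducible and spans $V$.

Give $t,\xi,m$ the weights $0,1,2$. Since $\ip{q(x)}{q(y)}$ is invariant under the circle, the parts of $q$ of different weights have orthogonal ranges. The parts of weight $0$ and $1$ vanish, since $e\in\Cone$ and $V_1\subset T_e\Cone$. Put $\iota(m)=2q(e,m)$. By (B2) and (B4), $\|q(e+m)\|^2=\|m\|^2+\|q(m)\|^2$, so $\iota$ is isometric. Evaluating the part of weight $2$ at $(1,\xi,\varphi(\xi))$ gives $q(\xi)=-\iota(\varphi(\xi))$. This proves (a). It also shows that
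\begin{align}\label{eq:kernel}
\ker q(x,\cdot)=T_x\Cone
\end{align}
for $x=e$, and hence for all nonzero $x\in\Cone$.

The Lie algebra $\mathfrak k$ of $K^{\C}$ is graded by the circle action, and $T_x\Cone=\mathfrak kx$. Let $N\in\mathfrak k$ raise weights by one and put $c=Ne$. Every $c\in V_1$ arises in this way. The vector $N(1,\xi,\varphi(\xi))=(0,c,N\xi)$ is tangent to $\Cone$ at $(1,\xi,\varphi(\xi))$, so $N\xi=2\varphi(c,\xi)$. Thus $\exp N=g_c$, which is (b). In (c) one has $m\in\mathfrak k\xi$ by \eqref{eq:kernel}. Comparing weights gives $m=N\xi=2\varphi(c,\xi)$ for some $N$ as above.

The vectors $m$ in (d) form a $K_e$-invariant subspace of $V_0$. If it is nonzero, it is all of $V_0$ and contains a minimal tripotent $e'$. Then \eqref{eq:kernel} gives $V_1(e)\subset V_1(e')$, and $\Omega$ is a Lie ball by (B5).
\end{proof}

\begin{definition}\label{def:Mok}
Identify $\B^{n(\Omega)}$ with the unit ball of $\C e\oplus V_1$ and set
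\begin{align*}
F_\Omega(t,\xi)=te+\xi+\frac{\varphi(\xi)}{t-1}.
\end{align*}
\end{definition}

Note that $F_\Omega$ takes its values in $e+\Cone$.

\subsection{Holomorphic isometries}

Call $F$ \textit{normalized} if $F(0)=0$. For a normalized isometry with constant $\lambda$, the pluriharmonic function $\log h(F,F)-\lambda\log(1-\|z\|^2)$ has no purely holomorphic Taylor terms, so it vanishes. For $\lambda=1$ polarization gives
\begin{align}\label{eq:basic}
h(F(z),F(w))=1-\ip zw,\qquad z,w\in\B^n.
\end{align}
Write $T_F(z)=dF(z)\C^n\subset V$. For a subspace $T\subset V$ let $\delta(T)=\dim\Span q(T)$. This is the dimension of the space of quadratic forms on $T$ spanned by the components of $q$. The span of these components on $V$ is invariant under $K$, so $\delta$ is invariant under $K^{\C}$.

\begin{lemma}\label{lem:Gauss}
Let $F=F_1+F_2+\dots$ be the homogeneous expansion of a normalized isometry. Then
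\begin{align}
\ip{F(z)}{F_1(w)}&=\ip zw,\label{eq:one}\\
\ip{F(z)}{F_2(w)}&=\ip{q(F(z))}{q(F_1(w))}.\label{eq:two}
\end{align}
Every isometry $F:\B^n\to\Omega$ satisfies $\delta(T_F(z))\leq\dim V-n$ for all $z\in\B^n$.
\end{lemma}

\begin{proof}
The two equations are the parts of \eqref{eq:basic} of degree one and two in $\bar w$. By \eqref{eq:one} the values of $F_2$ are orthogonal to $T_F(0)$. By \eqref{eq:two},
\begin{align}\label{eq:Gauss}
\ip{F_2(z)}{F_2(w)}=\ip{q(F_1(z))}{q(F_1(w))}.
\end{align}
Hence $\delta(T_F(0))=\dim\Span F_2(\C^n)\leq\dim V-n$. Any other point is moved to the origin by automorphisms, using (B7).
\end{proof}

The next lemma is a form of the known algebraicity of isometries, compare \cite{Mok12} and \cite{CM}.

\begin{lemma}\label{lem:algebraic}
Let $F:\B^n\to\Omega$ be a normalized isometry.
\begin{itemize}
\item[(a)] There is an algebraic set $\Sigma\subset\C^n$, disjoint from $\B^n$, such that near each point of $\C^n\setminus\Sigma$ there is a holomorphic map $G$ into $V$ with
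\begin{align}\label{eq:continued}
h(F(z),G(w))=1-\ip zw,\qquad z\in\B^n.
\end{align}
\item[(b)] If $dF(0)v\in\Cone$, then $F(\tau v)=\tau\,dF(0)v$ whenever $\tau v\in\B^n$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:basic},
\begin{align*}
\|F\|^2+\sum_{j\geq3\text{ odd}}\|q_j(F)\|^2=\|z\|^2+\sum_{j\text{ even}}\|q_j(F)\|^2.
\end{align*}
If two holomorphic maps have the same norm, their components span the same space of functions. Hence $F(z)=Lz+\Phi(F(z))$, where $L$ is linear and the components of $\Phi$ are linear combinations of those of the $q_j$ with $j$ even. In particular $L=dF(0)$. By the implicit function theorem, the algebraic set $\{(z,x):x=Lz+\Phi(x)\}$ agrees near the origin with the graph of $F$. Since $\Phi$ vanishes on $\Cone$, (b) follows.

Let $\Gamma$ be the irreducible component of this set which contains the graph, and let $\pi$ be the projection from the normalization of $\Gamma$ to $\C^n$. The points where $\pi$ is locally biholomorphic form a Zariski open set. Its image is open and constructible, so it is the complement of an algebraic set $\Sigma$. The graph of $F$ is a smooth component of $\Gamma\cap(\B^n\times V)$, so $\Sigma\cap\B^n=\emptyset$. For fixed $z$ the equation $h(F(z),y)=1-\ip zw$ is polynomial in $(\bar w,\bar y)$. It holds on the graph and therefore on $\Gamma$. Local inverses of $\pi$ now provide the maps $G$.
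\end{proof}

\section{The reflection matrix and nondegeneracy}

In this section the rank conditions of Theorem \ref{thm:rank} are derived.

\begin{definition}
The \textit{reflection matrix} of a holomorphic map $F:\B^n\to\Omega$ is
\begin{align*}
R_F(z):V^*\to(\C^n)^*,\qquad R_F(z)\nu=\nu\circ dF(z).
\end{align*}
A subspace $T\subset V$ is \textit{nondegenerate} if $T\cap V_0(e)=0$ for some minimal tripotent $e$.
\end{definition}

The condition $T\cap V_0(e)=0$ says that the restriction map $\Cone^*\to T^*$ is a submersion at $\ip\cdot e$. Thus nondegeneracy is invariant under $K^{\C}$. For an immersion $F$, the space $T_F(z)$ is nondegenerate precisely when $R_F(z)|_{\Cone^*}$ is generically of rank $n$.

Define $\nu(x,y)=-\partial_xh(x,y)\in V^*$.

\begin{lemma}\label{lem:conormal}
If $x,y\in V$ and $h(x,y)=0$, then $\nu(x,y)\in\Cone^*$.
\end{lemma}

\begin{proof}
First, $h$ is irreducible as a polynomial in $(x,\bar y)$. Indeed, an irreducible factor with constant term $1$ is invariant under the connected group $K$. Its restriction to $x=y=\sum s_ie_i$, $s\in\mathbb R^r$, is nonconstant by (B1), is invariant under permutations and sign changes of the $s_i$, and divides $\prod(1-s_i)(1+s_i)$. So it is the whole product, and $h$ has only one factor.

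Now let $x=\sum s_ie_i$ with $1=s_1>s_2$. Near $x$ the function $h(x,x)$ is a defining function of $\partial\Omega$ with nonzero differential. Since $\Omega\subset\{|\ip\cdot{e_1}|<1\}$ and $\ip x{e_1}=1$, the covector $\nu(x,x)$ is a nonzero multiple of $\ip\cdot{e_1}$. The algebraic condition $\nu\in\Cone^*$ therefore holds on a real hypersurface of the diagonal $\{x=y\}$. Such a hypersurface is Zariski dense in the irreducible variety $\{h=0\}$.
\end{proof}

For $z\neq0$ let $Q_z=\{w\in\C^n:\ip zw=1\}$ be the Segre variety of $z$ with respect to the sphere.

\begin{proposition}\label{prop:reflection}
Let $F:\B^n\to\Omega$ be a normalized isometry, $0\neq z\in\B^n$ and $w\in Q_z\setminus\Sigma$. Then there are a minimal tripotent $e$ and a number $c\neq0$ such that
\begin{align*}
T_F(z)\cap V_0(e)=0\qquad\text{and}\qquad\ip{dF(z)v}e=c\ip vw,\quad v\in\C^n.
\end{align*}
In particular, $T_F(z)$ is nondegenerate for all but finitely many $z\in\B^n$.
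\end{proposition}

\begin{proof}
Take $G$ near $w$ as in Lemma \ref{lem:algebraic} and put $\nu(w')=\nu(F(z),G(w'))$. Differentiating \eqref{eq:continued} in $z$ gives the reflection identity
\begin{align*}
R_F(z)\,\nu(w')=\ip\cdot{w'}.
\end{align*}
For $w'\in Q_z$ one has $0\neq\nu(w')\in\Cone^*$ by Lemma \ref{lem:conormal}. Write $\nu(w)=c^{-1}\ip\cdot e$, which gives the second formula.

The affine hyperplane $Q_z$ does not contain $0$. Hence $(\mu,w')\mapsto\mu\ip\cdot{w'}$ is a local diffeomorphism from $\C^*\times Q_z$ to $(\C^n)^*$. By the reflection identity it factors through $R_F(z)|_{\Cone^*}$ near $(1,w)$. So this restriction is a submersion at $\nu(w)$, which is the first formula. Finally, $\Sigma$ contains only finitely many hyperplanes.
\end{proof}

On the sphere the same argument can be run with CR vector fields, as in \cite{Reiter}, and then it applies to every constant.

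\begin{proposition}\label{prop:constant}
If $F:\B^n\to\Omega$ is an isometry with constant $\lambda$, then $n\leq n(\Omega)$. If $n=n(\Omega)$, then $\lambda=1$.
\end{proposition}

\begin{proof}
Normalize $F$. By Mok's extension theorem \cite{Mok12}, the graph of an isometry with any constant lies in an algebraic variety of dimension $n$. Hence $F$ extends holomorphically, with semialgebraic graph, across an open piece $M$ of the sphere. Since $h(F,F)=(1-\|z\|^2)^\lambda$, one has $F(M)\subset\partial\Omega$.

For $z\in M$ there is a minimal tripotent $e$ with $\ip{F(z)}e=1$. For each such $e$ the function $\ip Fe$ has modulus less than one on $\B^n$, so the Hopf lemma gives
\begin{align}\label{eq:Hopf}
R_F(z)\ip\cdot e=c\ip\cdot z,\qquad c>0.
\end{align}
By semialgebraic selection, $e=e(z)$ can be chosen smoothly after shrinking $M$. Then $\nu(z)=c(z)^{-1}\ip\cdot{e(z)}$ is a smooth map into $\Cone^*\setminus\{0\}$ with $R_F\,\nu=\ip\cdot z$. For a CR vector field $\bar L$ this yields $R_F\,\bar L\nu=\bar L\ip\cdot z$, because $R_F$ is holomorphic. The covectors $\ip\cdot z$ and $\bar L\ip\cdot z$ span $(\C^n)^*$, while $\nu$ and $\bar L\nu$ annihilate $V_0(e)$. Thus $P\circ dF(z)$ is injective, where $P$ is the orthogonal projection onto $\C e\oplus V_1(e)$. This proves $n\leq n(\Omega)$.

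Suppose that $n=n(\Omega)$. By \eqref{eq:Hopf}, $P\circ dF(z)$ maps $H=\{v:\ip vz=0\}$ onto $V_1(e)$. If $F(z)$ had $s_2=1$, then (B6) and \eqref{eq:Hopf} would make $dF(z)H$ orthogonal to a nonzero vector of $V_1(e)$, a contradiction. So $s_2<1$, and $\nu(F(z),F(z))$ is a nonzero multiple of $\ip\cdot e$. By \eqref{eq:Hopf} the function $h(F,F)$ vanishes to exactly first order at $z$. Hence $\lambda=1$.
\end{proof}

Propositions \ref{prop:constant} and \ref{prop:reflection}, together with (B7), prove Theorem \ref{thm:rank}.

\section{Tangent spaces of isometries of maximal dimension}\label{sec:tangent}

From now on $\Omega$ is not a Lie ball and $n=n(\Omega)$. Let
\begin{align*}
\mathcal T=\{T_x\Cone:0\neq x\in\Cone\}.
\end{align*}
This is an orbit of both $K$ and $K^{\C}$, hence a compact complex submanifold of the Grassmannian of $n$-planes in $V$. The goal of this section is to show that $T_F(z)\in\mathcal T$ for every isometry $F:\B^n\to\Omega$ and every $z\in\B^n$.

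\subsection{Domains which are not of type III}

Here linear algebra at one point suffices. Fix $e$ and let $Z=\PP(\Cone\cap V_1)$. By Lemma \ref{lem:cone} (a) it is the zero set of $\varphi$, that is, the variety of lines in $\PP(\Cone)$ through $[e]$. It spans $\PP(V_1)$ and is given by the following list, see \cite{LM}:
\begin{itemize}
\item for $\mathrm I_{k,l}$, two complementary linear spaces $\PP^{k-2}\sqcup\PP^{l-2}$;
\item for $\mathrm{II}_k$, the Segre variety $\PP^1\times\PP^{k-3}$;
\item for V, the Grassmannian $G(2,5)$ in its Pl\"ucker embedding;
\item for VI, the ten-dimensional spinor variety in $\PP^{15}$.
\end{itemize}
The next lemma is the computation of sections of the twisted normal bundle which is familiar from Zak's criterion for extendability of projective varieties.

\begin{lemma}\label{lem:Bott}
Assume that $\Omega$ is not of type III. Let $A:V_1\to V_0$ be linear, with $A\xi\in\varphi(\xi,V_1)$ for all $\xi\in\Cone\cap V_1$. Then $A=2\varphi(c,\cdot)$ for some $c\in V_1$.
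\end{lemma}

\begin{proof}
The set $\Cone\cap V_1$ is the fixed locus in $\Cone$ of the circle action $(\bar\mu t,\xi,\mu m)$. So its tangent space at $\xi\neq0$ is $T_\xi\Cone\cap V_1$, which is $\ker\varphi(\xi,\cdot)$ by \eqref{eq:kernel}. These spaces form a subbundle $\hat T$ of the trivial bundle $V_1\otimes\mathcal O_Z$. The equation $2\varphi(\xi,s)=A\xi$ defines a holomorphic section $s$ of the quotient bundle.

The claim is that $H^1(Z,\hat T)=0$. For type I the bundle $\hat T$ is trivial on each of the two projective spaces, so this is clear. Otherwise use
\begin{align*}
0\to\mathcal O_Z(-1)\to\hat T\to T_Z(-1)\to0.
\end{align*}
By Bott's theorem \cite{Bott}, an irreducible homogeneous bundle of highest weight $\mu$ has no higher cohomology if $\mu+\rho$ is dominant, where $\rho$ is the sum of the fundamental weights. The weight $\omega$ of $\mathcal O_Z(1)$ is a sum of distinct fundamental weights, so $\rho-\omega$ is dominant. Since $Z$ is Hermitian symmetric, $T_Z$ is a direct sum of irreducible bundles whose weights are highest roots, and these are dominant. So both outer terms have no higher cohomology, and the claim follows.

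Hence on each connected component of $Z$ the section $s$ lifts to a constant $c\in V_1$, and $A=2\varphi(c,\cdot)$ on the span of this component. If $Z$ is connected, the proof is complete. For type I one has $V_1=X\oplus Y$ with $\varphi(X,X)=\varphi(Y,Y)=0$. The constant for $X$ can be taken in $Y$ and the constant for $Y$ in $X$. Their sum works on all of $V_1$.
\end{proof}

\begin{proposition}\label{prop:linear}
Assume that $\Omega$ is not of type III. If $T\subset V$ is nondegenerate of dimension $n$ and $\delta(T)\leq\dim V-n$, then $T\in\mathcal T$. Consequently $T_F(z)\in\mathcal T$ for every isometry $F:\B^n\to\Omega$ and every $z\in\B^n$.
\end{proposition}

\begin{proof}
Choose $e$ with $T\cap V_0=0$. Then $T$ is a graph $m=tm_0+A\xi$ over $\C e\oplus V_1$. The components of $tm-\varphi(\xi)$ are linearly independent on $T$, as is seen by putting $t=0$. Their number is $\dim V_0=\dim V-n$. By Lemma \ref{lem:cone} (a) and the bound on $\delta(T)$, they span all components of $q|_T$. So there is a linear map $B$ with
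\begin{align}\label{eq:span}
q(\xi,tm_0+A\xi)=B\bigl(t^2m_0+tA\xi-\varphi(\xi)\bigr),\qquad t\in\C,\ \xi\in V_1.
\end{align}
For $t=0$ and $\xi\in\Cone\cap V_1$ this gives $q(\xi,A\xi)=0$. By Lemma \ref{lem:cone} (c) and Lemma \ref{lem:Bott}, $A=2\varphi(c,\cdot)$ for some $c$.

The hypotheses and the conclusion are invariant under $K^{\C}$. Replacing $T$ by $g_{-c}T$, one may therefore assume that $A=0$, with a new $m_0$ and a new $B$. The terms of \eqref{eq:span} which are linear in $t$ now give $q(V_1,m_0)=0$. By Lemma \ref{lem:cone} (d), $m_0=0$ and $T=T_e\Cone$.

By Lemma \ref{lem:Gauss} and Theorem \ref{thm:rank} (b), this applies to $T_F(z)$ for all but finitely many $z$. The remaining points follow by continuity.
\end{proof}

\subsection{Domains of type III}

Now $V$ is the space of symmetric $n\times n$-matrices with $n\geq3$, regarded as bilinear forms on $E=\C^n$. The components of $q$ span the same space as the $2\times2$-minors. To a minimal tripotent $e$ belongs a unit vector $u\in E$ with
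\begin{align}\label{eq:III}
\ip xe=x(u,u),\qquad V_0(e)=\{x:x(u,\cdot)=0\}.
\end{align}
The first assertion of Proposition \ref{prop:linear} fails here, for instance for the diagonal matrices. What remains of it is the following.

\begin{lemma}\label{lem:algebra}
If $T\subset V$ is nondegenerate of dimension $n$ and $\delta(T)\leq\dim V-n$, then $T$ contains a matrix of rank one.
\end{lemma}

\begin{proof}
Choose $u$ such that $x\mapsto x(u,\cdot)$ is an isomorphism $T\to E^*$, and let $\ell\mapsto x_\ell$ be its inverse. Define a product on $E$ by
\begin{align*}
\ell(v_1v_2)=x_\ell(v_1,v_2),\qquad\ell\in E^*.
\end{align*}
It is commutative with unit $u$. Quadratic forms on $T\cong E^*$ are elements of $\operatorname{Sym}^2E$, and the minors restrict to
\begin{align}\label{eq:minors}
(v_1v_2)\odot(v_3v_4)-(v_1v_4)\odot(v_3v_2).
\end{align}
For $v_3=v_4=u$ these are the elements $(v_1v_2)\odot u-v_1\odot v_2$. They span the kernel of the multiplication $\operatorname{Sym}^2E\to E$, which has dimension $\dim V-n$. By the bound on $\delta(T)$, all elements \eqref{eq:minors} lie in this kernel. Taking $v_3=u$ gives $(v_1v_2)v_4=(v_1v_4)v_2$, so the product is associative. A finite-dimensional commutative, associative and unital $\C$-algebra has a character $\ell\neq0$. Then $x_\ell=\ell\otimes\ell$ has rank one.
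\end{proof}

To go further, Proposition \ref{prop:reflection} is used at every point of $Q_z\setminus\Sigma$, and not only at a general one.

\begin{lemma}\label{lem:vertex}
For every isometry $F:\B^n\to\Omega$ there is a point $p\in\partial\B^n$ such that $dF(z)(p-z)\in\Cone$ for all $z\in\B^n$.
\end{lemma}

\begin{proof}
Automorphisms of the ball are projective maps. By this and (B7) the assertion is invariant under equivalence, so let $F$ be normalized. Regard $\C^n$ as a subset of $\PP^n$, and let $\perp$ denote the polarity defined by the sphere, so that $z^\perp$ is the closure of $Q_z$. Let $\Sigma'$ be the union of $\Sigma$ and the hyperplane at infinity.

Take $z\neq0$ such that $T_F(z)$ is nondegenerate. By Lemmas \ref{lem:Gauss} and \ref{lem:algebra} there is a vector $v$ with $dF(z)v=\ell\otimes\ell\neq0$. Let $L$ be the projective line through $z$ with direction $v$. Then $L^\perp\subset z^\perp$ is a linear space of dimension $n-2$, and
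\begin{align}\label{eq:polar}
L^\perp\subset\Sigma'.
\end{align}
Indeed, otherwise there is $w\in Q_z\setminus\Sigma$ with $\ip vw=0$. Take $e$ from Proposition \ref{prop:reflection} and $u$ as in \eqref{eq:III}. Then $\ell(u)^2=\ip{dF(z)v}e=0$. Hence $\ell\otimes\ell\in T_F(z)\cap V_0(e)$, which contradicts that proposition.

Let $z$ lie in a suitable dense open subset of $\B^n$. Then $z^\perp$ contains no irreducible component of $\Sigma'$. Since $n\geq3$, Bertini's theorem shows in addition that $z^\perp$ cuts each component of dimension $n-1$ in an irreducible variety of the same degree. By \eqref{eq:polar}, $L^\perp$ is one of these sections. So the corresponding component is a hyperplane $p^\perp$, and $p\in L$. It follows that $dF(z)(p-z)\in\Cone$. As $\Sigma'$ does not meet $\B^n$, the point $p$ lies in the closed ball.

There are only finitely many such points $p$, and for each of them the condition $dF(z)(p-z)\in\Cone$ defines an analytic subset of $\B^n$. One of these subsets is therefore all of $\B^n$. If this $p$ were an interior point, letting $z\to p$ along lines would give $T_F(p)\subset\Cone$. This is impossible, because the sum of two non-proportional symmetric matrices of rank one has rank two.
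\end{proof}

\begin{proposition}\label{prop:III}
If $\Omega$ is of type $\mathrm{III}_n$ with $n\geq3$, then $T_F(z)\in\mathcal T$ for every isometry $F:\B^n\to\Omega$ and every $z\in\B^n$.
\end{proposition}

\begin{proof}
After applying automorphisms one may assume that $z=0$, $F(0)=0$ and $p=(1,0)\in\C\times\C^{n-1}$. Then $e=dF(0)p$ is a minimal tripotent. For small $s\in\C^{n-1}$ and $t\in\C$ put
\begin{align*}
\gamma_s(t)=F(t,(1-t)s),\qquad\alpha(s)=\gamma_s'(0).
\end{align*}
By Lemma \ref{lem:vertex}, $\alpha$ is a holomorphic map into $\Cone$, and $\alpha(0)=e$.

Each curve $\gamma_s$ lies in an affine line. To see this, normalize $F$ at $(0,s)$ and apply Lemma \ref{lem:algebraic} (b). It shows that $\gamma_s$ lies in $g(\Omega\cap\C x)$ for an automorphism $g(y)=(Ay+B)(Cy+D)^{-1}$ and some $x\in\Cone$. The symmetric matrices
\begin{align*}
g(\tau x)-g(0)=\tau\,{}^tD^{-1}x\,(\tau Cx+D)^{-1}
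\end{align*}
have their columns in one fixed line, so they are proportional to each other.

By \eqref{eq:one}, $\ip{\gamma_s(t)}e=t$. Hence $\gamma_s(t)=\gamma_s(0)+t\alpha(s)$. Differentiating at $s=0$ in a direction $\sigma$ gives
\begin{align*}
(1-t)\,dF(t,0)(0,\sigma)=dF(0)(0,\sigma)+t\,d\alpha(0)\sigma,
\end{align*}
first for small $t$ and then for all $|t|<1$. Since $F$ is bounded, the Cauchy estimates give $dF(t,0)(0,\sigma)=O\bigl((1-t^2)^{-1/2}\bigr)$ for $0<t<1$. Letting $t\to1$ yields $dF(0)(0,\sigma)=-d\alpha(0)\sigma\in T_e\Cone$. Thus $T_F(0)\subset T_e\Cone$, and the two spaces have the same dimension.
\end{proof}

The following known map into a Lie ball shows where $n\geq3$ is needed.

\begin{example}
For type $\mathrm{III}_2$ consider
\begin{align*}
F(z)=\begin{pmatrix}z_1&y\\ y&z_2\end{pmatrix},\qquad y=\frac{\sqrt{1+2z_1z_2}-1}{\sqrt2}.
\end{align*}
Since $\det F=\sqrt2\,y$, one has $h(F,F)=1-\|z\|^2-2|y|^2+|\det F|^2=1-\|z\|^2$. Here $\Sigma$ is the conic $1+2z_1z_2=0$. A general line meets it in two points, so \eqref{eq:polar} can hold although the conic contains no line.
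\end{example}

\section{Uniqueness of isometries of maximal dimension}

It remains to recover the map from its tangent spaces.

\begin{proposition}\label{prop:recover}
Let $F:\B^n\to\Omega$ be an isometry with $T_F(z)\in\mathcal T$ for all $z\in\B^n$. Then $F$ is equivalent to $F_\Omega$.
\end{proposition}

\begin{proof}
Normalize $F$ so that $T_F(0)=\C e\oplus V_1$, and identify $\C^n$ with this space by the unitary map $F_1$. By \eqref{eq:one}, $F(z)=z+m(z)$, where $z=(t,\xi)$ and $m=F_2+\dots$ takes values in $V_0$. By Lemma \ref{lem:cone} (a), $q(z)=-\iota(\varphi(\xi))$. Since the values of $\varphi$ span $V_0$, equation \eqref{eq:Gauss} gives a unitary map $U$ of $V_0$ with
\begin{align*}
F_2(t,\xi)=U\varphi(\xi).
\end{align*}

The first step is to show that $U$ is a scalar. The space $T_F(z)$ is the graph of $dm(z)$. The tangent space of $\Cone$ at $(1,c,\varphi(c))$ is the graph of $(t,\xi)\mapsto2\varphi(c,\xi)-t\varphi(c)$. The equivariant map $\PP(\Cone)\to\mathcal T$ is a submersion, so the tangent space of $\mathcal T$ at $T_F(0)$ consists of the maps $(t,\xi)\mapsto2\varphi(c,\xi)$ with $c\in V_1$. Differentiating $z\mapsto dm(z)$ at $0$ shows that $U$ belongs to
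\begin{align*}
\mathcal A=\{S\in\operatorname{End}(V_0):\text{for each }\xi\in V_1\text{ there is }c\in V_1\text{ with }S\varphi(\xi,\cdot)=\varphi(c,\cdot)\}.
\end{align*}
If $S\varphi(\xi,\cdot)=\varphi(c,\cdot)$ and $S'\varphi(\xi',\cdot)=\varphi(c',\cdot)$, then the symmetry of $\varphi$ gives
\begin{align*}
SS'\varphi(\xi,\xi')=\varphi(c,c')=S'S\varphi(\xi,\xi').
\end{align*}
So the elements of $\mathcal A$ commute. They have at least one and at most finitely many joint eigenspaces. The connected group $K_e$ normalizes $\mathcal A$ and hence preserves each of these spaces. Since it acts irreducibly on $V_0$, the set $\mathcal A$ consists of scalars. Thus $U=\kappa I$ with $|\kappa|=1$.

Now \eqref{eq:two} and Lemma \ref{lem:cone} (a) give
\begin{align*}
\ip{m(z)}{\kappa\varphi(\eta)}=\ip{tm(z)-\varphi(\xi)}{-\varphi(\eta)},\qquad\eta\in V_1.
\end{align*}
Hence $m(z)=\varphi(\xi)/(t+\bar\kappa)$. For $\mu=-\bar\kappa$ it follows that $\bar\mu F(\mu z)=F_\Omega(z)$.
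\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:constant} the constant of $F$ is $1$. By Propositions \ref{prop:linear} and \ref{prop:III}, all spaces $T_F(z)$ belong to $\mathcal T$. Proposition \ref{prop:recover} completes the proof.
\end{proof}

For a Lie ball, Chan and Mok \cite{CM} showed that every isometry $\B^k\to\Omega$ is the restriction of an isometry of $\B^{n(\Omega)}$ to a totally geodesic ball. By the last part of the following corollary, no other irreducible domain of rank at least two has this property.

\begin{corollary}
Let $\Omega$ be as in Theorem \ref{thm:main}. Every isometry $\B^{n(\Omega)}\to\Omega$ is rational and equivalent to Mok's isometry onto a cone of minimal rational curves. There is an isometry $\B^1\to\Omega$ which is not the restriction of such a map to a totally geodesic disc.
\end{corollary}

\begin{proof}
The first statement holds because $F_\Omega$ and all automorphisms are rational, and Theorem \ref{thm:main} applies to Mok's isometry as well. For the second, use the square root embedding of \cite{Mok12}, given on the upper half plane by $\tau\mapsto(\sqrt\tau,i\sqrt\tau)$. Since $\im\tau=2\im(\sqrt\tau)\im(i\sqrt\tau)$, Cayley transforms turn it into an isometry from $\B^1$ into the bidisc $\Omega\cap(\C e_1\oplus\C e_2)$. This isometry is not rational.
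\end{proof}

\begin{thebibliography}{99}

\bibitem{Bott} R. Bott, \textit{Homogeneous vector bundles}, Ann. of Math. (2) \textbf{66} (1957), 203--248.

\bibitem{CM} S. T. Chan and N. Mok, \textit{Holomorphic isometries of $\mathbb B^m$ into bounded symmetric domains arising from linear sections of minimal embeddings of their compact duals}, Math. Z. \textbf{286} (2017), 679--700.

\bibitem{DAngelo} J. P. D'Angelo, \textit{Homogenization, reflection, and the X-variety}, Indiana Univ. Math. J. \textbf{52} (2003), 1113--1133.

\bibitem{FK} J. Faraut and A. Kor\'anyi, \textit{Function spaces and reproducing kernels on bounded symmetric domains}, J. Funct. Anal. \textbf{88} (1990), 64--89.

\bibitem{LM} J. M. Landsberg and L. Manivel, \textit{On the projective geometry of rational homogeneous varieties}, Comment. Math. Helv. \textbf{78} (2003), 65--100.

\bibitem{Loos} O. Loos, \textit{Bounded symmetric domains and Jordan pairs}, Lecture notes, University of California, Irvine, 1977.

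\bibitem{Mok12} N. Mok, \textit{Extension of germs of holomorphic isometries up to normalizing constants with respect to the Bergman metric}, J. Eur. Math. Soc. \textbf{14} (2012), 1617--1656.

\bibitem{Mok16} N. Mok, \textit{Holomorphic isometries of the complex unit ball into irreducible bounded symmetric domains}, Proc. Amer. Math. Soc. \textbf{144} (2016), 4515--4525.

\bibitem{Mok18} N. Mok, \textit{Some recent results on holomorphic isometries of the complex unit ball into bounded symmetric domains and related problems}, Geometric complex analysis, Springer Proc. Math. Stat., vol. 246, Springer, 2018, 269--290.

\bibitem{Reiter} M. Reiter, \textit{The reflection map and infinitesimal deformations of sphere mappings}, arXiv preprint, June 2019.

\bibitem{UWZ} H. Upmeier, K. Wang and G. Zhang, \textit{Holomorphic isometries from the unit ball into symmetric domains}, Int. Math. Res. Not. (2019), no. 1, 55--89.

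\bibitem{XY} M. Xiao and Y. Yuan, \textit{Holomorphic maps from the complex unit ball to type IV classical domains}, J. Math. Pures Appl. \textbf{133} (2020), 139--166.

\end{thebibliography}

\end{document}
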